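# Cliques of rays and segments: subdivisions of all graphs, near-exponential hardness, and inapproximability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cabello, Cardinal and Langerman proved that every planar graph has an even subdivision whose complement is a ray intersection graph. They deduced that Maximum Clique is NP-hard for rays and segments. We remove planarity: every graph with $m$ edges has such a subdivision, with $O(\log m)$ new vertices per edge, and this order is optimal. Hence, under the Exponential Time Hypothesis (ETH), Maximum Clique on $n$ rays has no $2^{o(n/\log n)}$-time algorithm. Under ETH it also has no polynomial-time $n^{c/(\log\log n)^2}$-approximation on $n$ unit segments, for some $c>0$. We complement this with a quasi-polynomial-time $n^{O(1/\log\log n)}$-approximation for arbitrary segments.

## 1. Introduction

A *ray graph* is the intersection graph of finitely many closed rays in the plane. *Segment graphs* and *unit segment graphs* are defined in the same way, and segments have positive length. Truncating the rays shows that every ray graph is a segment graph. We write $\alpha$ for the independence number and $G^{(s)}$ for the graph obtained by placing $s$ new vertices on every edge of $G$. Logarithms are binary.

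### Previous results

Cabello, Cardinal and Langerman [CCL] proved that every **planar** graph has an even subdivision whose complement is a ray graph. Their construction can put linearly many vertices on an edge. It shows that Maximum Clique is NP-hard for rays and segments, which answered a question of Kratochvíl and Nešetřil. Keil and Mondal [KM] obtained the same statement, again for planar graphs, using only upward rays.

Planar Independent Set has a $2^{O(\sqrt n)}$-time algorithm and a polynomial-time approximation scheme. So these reductions cannot exclude either kind of algorithm for segments. Bonnet and Rzążewski [BR] asked whether the $2^{\Omega(n)}$ ETH lower bound for cliques in string graphs extends to segments. Bonnet, Grelier and Miltzow [BGM] list the existence of a subexponential algorithm as open.

We know of no earlier result excluding an approximation scheme. According to [KM], the best known polynomial-time ratio is $n^{1-\varepsilon_0}$ for some $\varepsilon_0>0$, due to Fox and Pach [FP]. For independent sets, [FP] gives a subexponential exact algorithm and an $n^\varepsilon$-approximation. A remark in [CCL] states that the latter also applies to cliques.

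### New results

**Theorem 1.**

(a) Let $G$ be **any** graph with $m\ge1$ edges, and let $D\ge\lceil\log m\rceil+2$ be an integer. The complement of $G^{(2D)}$ is a ray graph and a unit segment graph. Both representations can be computed, with rational coordinates, in time polynomial in the size of $G^{(2D)}$.

(b) There is $c>0$ such that, for every large even $N$, some cubic graph on $N$ vertices has no subdivision with fewer than $cN\log N$ vertices whose complement is a segment graph.

In the next three theorems, the input is a family of $n$ objects with rational coordinates. Polynomial factors in the input length are suppressed.

**Theorem 2.** Under ETH, Maximum Clique cannot be solved in time $2^{o(n/\log n)}$ for rays, nor for unit segments.

This excludes running time $2^{O(n^{1-\varepsilon})}$ for every $\varepsilon>0$. It answers the question of [BR] up to a logarithmic factor in the exponent.

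**Theorem 3.** The following hold for Maximum Clique on unit segments.

(a) For every $0<\varepsilon<1$, there is no quasi-polynomial-time $2^{(\log n)^{1-\varepsilon}}$-approximation, unless every problem in NP has a quasi-polynomial-time algorithm.

(b) Under ETH, for every $A\ge1$ there is $c>0$ such that no algorithm with running time $2^{O(\log^A n)}$ achieves ratio $n^{c/(\log\log n)^2}$.

**Theorem 4.** For arbitrary segments and every integer $64\le r\le n$, Maximum Clique has a deterministic $n^{O(1/\log r)}$-approximation with running time $n^{O(r\log n/\log r)}$. In particular, it has an $n^{O(1/\log\log n)}$-approximation with running time $2^{O(\log^3n)}$.

So under ETH, the best ratio achievable in time $2^{O(\log^3 n)}$ lies between $n^{\Omega(1/(\log\log n)^2)}$ and $n^{O(1/\log\log n)}$.

### Method and credit

As in [CCL], we use thin bundles of rays, and the rays of one bundle stop at the convex envelope of another. The bundles of [CCL] and [KM] follow one another along a path. Our main new idea is that a bundle can use *both of its ends*, so the bundles can form a binary tree. Each edge of $G$ is then routed to its own leaf. Such routing through a tree of tracks is known from graph layouts [DW]. Our rays point both ways, so we claim nothing about upward rays.

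The second geometric point is that all endpoints can be placed arbitrarily close to two parallel lines. This lets us substitute the construction into itself. Amplifying a gap by lexicographic products is classical. Bounds of the form in Theorems 3(b) and 4 are known for Independent Set on graphs of bounded twin-width [BDD, BBDW], and the scheme of subdividing and then taking powers comes from that setting. Theorem 4 uses random sampling in the style of Clarkson and Shor [CS].

## 2. The construction

Fix $G$ and $D$ as in Theorem 1(a). Put $H=G^{(2D)}$ and $h=|V(H)|\ge 2D+2$.

We identify a nonvertical line with an affine function. If $f_a$ and $f_b$ have different slopes, $x_{ab}$ denotes the abscissa of their crossing. A rational number has *$B$ bits* if its numerator and denominator are at most $2^B$ in absolute value.

**Proposition 5.** Let $1/\eta\ge100h$ be an integer. In time polynomial in $h$ and $\log(1/\eta)$, one can compute for each $a\in V(H)$ an affine function $f_a$, a sign $\sigma_a\in\{\pm1\}$ and a number $\rho_a\in(1,\,1+(D+1)\eta]$ with the following properties. For all $a\ne b$:

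1. $f_a$ and $f_b$ have different slopes, $|x_{ab}|<1+(D+1)\eta$, and $\sigma_ax_{ab}\ne\rho_a$;
2. $ab\in E(H)$ if and only if $\sigma_ax_{ab}>\rho_a$ or $\sigma_bx_{ab}>\rho_b$.

All these numbers have $O(D^2\log(1/\eta))$ bits, and the coefficients of each $f_a$ have absolute value at most $1$.

The rays $\{(x,f_a(x)):\sigma_ax\le\rho_a\}$ then represent the complement of $H$. This gives Theorem 1(a) for rays. The rest of this section proves the proposition.

### 2.1 Tracks

Assign to each edge of $G$ a word in $\{\pm1\}^D$ that starts with $+1$, so that the prefixes of length $D-1$ are pairwise distinct. This is possible because $2^{D-2}\ge m$. Let $W$ be the set of all prefixes of these words. It is a rooted tree whose root is the empty word $\varnothing$.

We partition $V(H)$ into *tracks* $V_w$ for $w\in W$. Put $V_\varnothing=V(G)$. An edge $yz$ of $G$ becomes a path
$$y=y_0,\;y_1,\dots,y_D,\;z_D,\dots,z_1,\;z_0=z .$$
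For $1\le d\le D$, put $y_d$ and $z_d$ into $V_w$, where $w$ is the length-$d$ prefix of the word of $yz$. Call $y_{d-1}$ the *parent* of $y_d$, and $z_{d-1}$ the parent of $z_d$. We use three facts.

- All children of a vertex lie in a single track.
- Every track of depth $D-1$ or $D$ has exactly two vertices.
- The edges of $H$ are the parent–child pairs and the pairs forming the tracks of depth $D$.

### 2.2 One line for each track

Put $\delta=\eta^2$. For $w=w_1\cdots w_d\in W$, define
$$F_w(x)=\sum_{i=1}^d(-\delta)^i\,(1+i\eta-w_ix),\qquad q_w=w_d(1+d\eta),$$
with $F_\varnothing=0$ and $q_\varnothing=0$. Note that $(D+1)\eta\le h\eta\le1/100$.

**Lemma 6.** Let $u,w\in W$ be distinct, with $|u|\le|w|$. The slopes of $F_u$ and $F_w$ differ by at least $\delta^D/2$. Their crossing abscissa $x$ satisfies:

(i) $|x|<1$, if $u$ is not a prefix of $w$;

(ii) $x=q_w$, if $w$ is a child of $u$;

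(iii) $|x|\le1+(|u|+1)\eta-\eta^3/4$, if $u$ is a prefix of $w$ and $|w|\ge|u|+2$.

*Proof.* In case (i), let $j$ be the first position where the words differ. Then $F_w-F_u=(-\delta)^j(\pm2x+E(x))$, where both coefficients of the affine function $E$ have absolute value at most $3\delta$. Both claims follow.

Otherwise put $j=|u|+1$ and $g_i(x)=1+i\eta-w_ix$. Then $F_w-F_u=(-\delta)^j\Phi$, where
$$\Phi=g_j+\sum_{i=j+1}^{|w|}(-\delta)^{i-j}g_i .$$
The slope of $\Phi$ is $-w_j(1+\theta)$ with $|\theta|\le2\delta$, which gives the slope bound. Let $q=w_j(1+j\eta)$. Then $g_j(q)=0$, which proves (ii).

For $i>j$ we have $\eta\le g_i(q)\le3$. So in case (iii),
$$-4\delta\le\Phi(q)\le-\delta\eta+4\delta^2\le-\eta^3/2 .$$
The root $x$ of $\Phi$ satisfies $w_jx=1+j\eta+\Phi(q)/(1+\theta)$. This number is positive and at most $1+j\eta-\eta^3/4$. ∎

### 2.3 One line for each vertex

Put $\mu=\eta^{2D+5}$ and $\mu_d=\mu^{d+1}$. For each track $V_w$, of depth $d$, we will choose an ordering $a_1,\dots,a_k$ of its vertices and numbers
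$$\tau_1\le\dots\le\tau_k,\qquad |\tau_i-q_w|\le\eta^4. \tag{1}$$
We then set
$$\varphi_i(x)=\sum_{j=1}^{i-1}\Big(x-\frac{\tau_j+\tau_{j+1}}2\Big),\qquad f_{a_i}=F_w+(-1)^d\mu_d\,\varphi_i. \tag{2}$$
Any choice satisfying (1) has the following two properties.

**(P1) Lines in one track.** For $i<j$ we have $f_{a_j}-f_{a_i}=\pm\mu_d(j-i)(x-z)$, where $z$ is an average of midpoints appearing in (2). So the slopes differ by at least $\mu_d$, and the crossing abscissa is within $\eta^4$ of $q_w$.

**(P2) Lines in different tracks.** Let $u\ne w$, and replace one or both of $F_u,F_w$ by a line of the corresponding track. The two lines remain nonparallel, and their crossing abscissa moves by at most $\eta^4/4$.

To check (P2), note that $\varphi_i$ has slope in $[0,h]$ and that $|\varphi_i|\le4h$ on $[-2,2]$. The new slopes therefore differ by at least $\delta^D/2-2h\mu\ge\delta^D/3$. At the old crossing abscissa, the new functions differ by at most $8h\mu$. So the crossing abscissa moves by at most $24h\mu/\delta^D=24h\eta^5\le\eta^4/4$.

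We now make the choices, from the root downwards. For $V_\varnothing$, use any ordering and set all $\tau_i=0$.

Let $w$ be a child of $u$, with $|w|=d$. For $b\in V_u$, let $t_b$ be the abscissa where $f_b$ meets $F_w$. Let $\tau(b)$ be $t_b$ rounded down to a multiple of $\mu_d$. Order $V_w$ so that the numbers
$$\tau_i:=\tau(\text{parent of }a_i)$$
are nondecreasing. Lemma 6(ii) and (P2) give $|t_b-q_w|\le\eta^4/4$, so (1) holds.

**Lemma 7.** With this notation, put $\gamma=\eta\mu_{d-1}$ and $\sigma=w_d$. Let $b\in V_u$.

(i) $|\tau(b)-\tau(b')|\ge\gamma$ for every $b'\in V_u\setminus\{b\}$.

(ii) $|x_{ab}-\tau(b)|\le\eta^3\gamma$ for every $a\in V_w$.

(iii) If $a\in V_w$ is a child of $b$ and $a'\in V_w$ is not, then $\sigma x_{ab}>\sigma x_{a'b}$.

*Proof.* (i) Since $|q_w-q_u|\ge\eta$, property (P1) gives
$$|f_{b'}(t_b)-F_w(t_b)|=|f_{b'}(t_b)-f_b(t_b)|\ge\mu_{d-1}(\eta-2\eta^4)\ge\gamma/2 .$$
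The slope of $f_{b'}-F_w$ has absolute value at most $\delta+h\mu\le1/4$. Hence $|t_b-t_{b'}|\ge2\gamma$. Rounding changes this difference by at most $\mu_d\le\gamma$.

(ii) We can write $F_w(x)-f_b(x)=(-1)^d\kappa\sigma(t_b-x)$ with $\kappa\ge\delta^d-h\mu\ge\delta^D/2$. By (2), the abscissa $x_i=x_{a_ib}$ satisfies
$$\kappa\,\sigma(x_i-t_b)=\mu_d\,\varphi_i(x_i). \tag{3}$$
By (P2), $|x_i|\le2$, so $|\varphi_i(x_i)|\le4h$. Therefore
$$|x_i-\tau(b)|\le\mu_d+8h\mu_d\delta^{-D}\le9h\eta^4\gamma\le\eta^3\gamma .$$

(iii) Put $\tau=\tau(b)$. By (i), the children of $b$ are exactly the $a_i$ with $\tau_i=\tau$. They form a nonempty block of consecutive vertices. The difference
$$\varphi_{j+1}(\tau)-\varphi_j(\tau)=\tau-\tfrac12(\tau_j+\tau_{j+1})$$
is at least $\gamma/2$ if $\tau_j<\tau$. It is zero if $\tau_j=\tau_{j+1}=\tau$, and at most $-\gamma/2$ if $\tau_{j+1}>\tau$. So $\varphi_i(\tau)$ takes one common value on the children of $b$, and it is smaller by at least $\gamma/2$ on all other vertices of $V_w$.

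By (ii), $|\varphi_i(x_i)-\varphi_i(\tau)|\le h\eta^3\gamma<\gamma/4$. Thus $\varphi_i(x_i)$ is larger for every child than for every non-child. Now apply (3). ∎

### 2.4 Cutting the lines

For each vertex $b$ we choose a sign $\sigma_b$ and a set $Z(b)$ of neighbours of $b$ in $H$ such that
$$\sigma_bx_{bz}>\max\{1,\ \sigma_bx_{bv}\}\qquad\text{for all }z\in Z(b),\ v\notin Z(b)\cup\{b\}. \tag{4}$$

**Vertices with children.** Let $b\in V_u$ have its children in $V_w$, where $|w|=d$. Put $\sigma_b=w_d$, and let $Z(b)$ be the set of children of $b$. For $z\in Z(b)$ we have $\sigma_bx_{bz}\ge1+d\eta-\eta^4>1$. Lemma 7(iii) gives (4) when $v\in V_w$. For the other vertices $v$, Lemma 6, (P1) and (P2) give the following bounds.

- If $v$ lies in the track of the other child of $u$, then $\sigma_bx_{bv}<0$.
- If $v$ lies in $V_u$ or in the track of the parent of $u$, then $|x_{bv}|\le1+(d-1)\eta+\eta^4$.
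- In all remaining cases, $|x_{bv}|\le1+d\eta-\eta^3/4+\eta^4$.

Each bound is smaller than $1+d\eta-\eta^4$, so (4) holds.

**Tracks of depth $D$.** Let $V_w=\{a,a'\}$ be such a track. The respective parents $b,b'$ form the whole parent track. Put $\sigma=w_D$, and choose the names so that $\sigma\tau(b)>\sigma\tau(b')$. By (2), $x_{aa'}=(\tau(b)+\tau(b'))/2$. Lemma 7(i), Lemma 7(ii) and (P2) give
$$\sigma x_{ab}>\sigma x_{aa'}>\sigma x_{ab'}\ge1+D\eta-\eta^4 .$$
Every other vertex $v$ satisfies $|x_{av}|\le1+(D-1)\eta+\eta^4$, by Lemma 6(i), Lemma 6(iii) and (P2). So (4) holds for the vertex $a$, with $\sigma_a=\sigma$ and $Z(a)=\{b,a'\}$.

**All remaining vertices.** Put $Z(b)=\emptyset$, $\sigma_b=1$ and $\rho_b=1+(D+1)\eta$.

When $Z(b)\neq\emptyset$, let $\rho_b$ be the midpoint between the smallest left side and the largest right side of (4). All crossing abscissas have absolute value at most $1+D\eta+\eta^4$. Hence property 1 of Proposition 5 holds, and $\sigma_bx_{bv}>\rho_b$ exactly when $v\in Z(b)$. The pairs $\{b,z\}$ with $z\in Z(b)$ are exactly the edges of $H$, which gives property 2.

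Finally, every coefficient of every $f_a$ is an integer multiple of $\mu_D^2/2$ and has absolute value at most $1$. So these coefficients, the crossing abscissas and the numbers $\rho_a$ have $O(D^2\log(1/\eta))$ bits. The construction uses polynomially many arithmetic operations on numbers of this size. This proves Proposition 5. ∎

## 3. Unit segments and lexicographic powers

A *model* of a graph $X$ assigns to each vertex $a$ an affine function $f_a$ and a number $\lambda_a$, subject to two conditions.

- The slopes are distinct, and $x_{ab}\notin\{\lambda_a,\lambda_a+1\}$ for all $a\ne b$.
- Two of the segments $\{(x,f_a(x)):\lambda_a\le x\le\lambda_a+1\}$ are **disjoint** exactly when their vertices are adjacent in $X$.

A model has $B$ bits if all its coefficients and all $\lambda_a$ have $B$ bits.

**Lemma 8.** For every integer $B\ge1$, one can compute in time polynomial in $h$ and $B$ a model of $H$ with $O(D^2(B+\log h))$ bits, in which $|\lambda_a|\le2^{-B}$ for all $a$ and all coefficients have absolute value at most $3$.

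*Proof.* Apply Proposition 5 with $\eta=2^{-B}/(100h)$, and put $L=2+2(D+1)\eta$. Truncate the ray of $a$ to the range $\rho_a-L\le\sigma_ax\le\rho_a$. Since $\rho_a-L\le-1-(D+1)\eta$, the new endpoint lies strictly beyond all crossings. Each segment has horizontal extent $L$, and its left endpoint has abscissa within $(D+1)\eta$ of $-L/2$. Now apply the map $x\mapsto x/L+1/2$. ∎

**Lemma 9.** There is an absolute integer constant $K\ge1$ with the following property. Take two segments of a $B$-bit model, and change their slopes, intercepts and endpoint abscissas by at most $2^{-KB}$ each. Then their lines remain nonparallel, and their crossing abscissa stays strictly on the same side of each of their four endpoint abscissas.

*Proof.* These relations are determined by the signs of the slope difference and of the four numbers $f_a(e)-f_b(e)$, where $e$ is an endpoint abscissa. Each of these five quantities is a nonzero value of a fixed integer polynomial in a bounded number of $B$-bit rationals. Its absolute value is therefore at least $2^{-O(B)}$. The perturbation changes it by at most $2^{O(B)-KB}$. ∎

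**Lemma 10.** From a model of $X$, one can compute in polynomial time unit segments with rational endpoints whose intersection graph is the complement of $X$.

*Proof.* Let the model have $B$ bits. Put $\theta=2^{-K'B}$ for a sufficiently large integer constant $K'$. For each segment, keep its left endpoint and replace its displacement vector $(1,s)$ by
$$\Big(\frac{1-\theta^2s^2}{1+\theta^2s^2},\ \frac{s}{1+\theta^2s^2}\Big).$$
This changes its parameters by at most $2^{O(B)}\theta^2$, so Lemma 9 shows that the intersection graph is unchanged. After the map $(x,y)\mapsto(x,2\theta y)$, every segment has length exactly $1$. ∎

Lemmas 8 and 10 complete the proof of Theorem 1(a).

The *lexicographic product* $X[H]$ has vertex set $V(X)\times V(H)$. Vertices $(a,b)$ and $(a',b')$ are adjacent if $aa'\in E(X)$, or if $a=a'$ and $bb'\in E(H)$. A set is independent exactly when its projection to $X$ and all its fibres are independent. Hence $\alpha(X[H])=\alpha(X)\alpha(H)$. Put $H^1=H$ and $H^{j+1}=H^j[H]$.

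**Proposition 11.** For every $t\ge1$, one can compute in time $h^{O(t)}$ a family of $h^t$ unit segments whose intersection graph is the complement of $H^t$. Its clique number is $\alpha(H)^t$.

*Proof.* Suppose that $(f_a,\lambda_a)$ is a $B$-bit model of $H^j$, where $B\ge\log h$ is an integer. By Lemma 8, take a model $(g_b,\nu_b)$ of $H$ with $|\nu_b|\le2^{-KB}$ and with coefficients of absolute value at most $3$. Put $\zeta=2^{-(K+4)B}$ and define
$$f_{(a,b)}(x)=f_a(x)+\zeta\,g_b(x-\lambda_a),\qquad\lambda_{(a,b)}=\lambda_a+\nu_b .$$

For fixed $a$, these segments are the image of the model of $H$ under the invertible affine map
$$(x,y)\mapsto\big(x+\lambda_a,\ f_a(x+\lambda_a)+\zeta y\big),$$
which preserves vertical lines. So both conditions of a model hold for the pairs $(a,b),(a,b')$.

The slope, intercept and endpoint abscissas of segment $(a,b)$ differ from those of segment $a$ by at most $2^{-KB}$. So for $a\ne a'$, Lemma 9 shows that the pair $(a,b),(a',b')$ satisfies the first condition. It also shows that these two segments are disjoint exactly when segments $a$ and $a'$ are.

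We have obtained a model of $H^{j+1}$ with $O(D^2B)$ bits. Starting from Lemma 8 and iterating, we get a model of $H^t$ with $(O(D^2))^t\log h=h^{O(t)}$ bits, in time $h^{O(t)}$. Now apply Lemma 10. ∎

## 4. Hardness

Subdividing an edge twice increases the independence number by exactly one [Pol]. Hence
$$\alpha(H)=\alpha(G)+Dm. \tag{5}$$
In this section we take $D=\lceil\log m\rceil+2$.

**Proof of Theorem 2.** Under ETH, Independent Set cannot be solved in time $2^{o(M)}$, where $M=|V(G)|+|E(G)|$ [IPZ]. Theorem 1(a) produces $n=O(M\log M)$ rays or unit segments in polynomial time. By (5), their clique number determines $\alpha(G)$. Since $n/\log n=O(M)$, the theorem follows. ∎

**Proof of Theorem 3.** We use the following standard form of the PCP theorem [ALMSS, PY]. A 3-CNF formula $\psi$ can be transformed in polynomial time into one with three literals per clause and a bounded number of occurrences per variable, with two properties. If $\psi$ is satisfiable, so is the new formula. Otherwise, every assignment violates at least a fixed positive fraction of its clauses.

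Let the new formula have $k$ clauses. Build $G$ with one triangle of literals per clause, and join complementary literals. Then $\alpha(G)$ is the maximum number of simultaneously satisfiable clauses, and $3k\le m=O(k)$. So there is a constant $\beta>0$ such that $\alpha(G)=k$ if $\psi$ is satisfiable, and $\alpha(G)\le k-\beta m$ otherwise. By taking disjoint copies, we may assume that $m$ is at least the size of $\psi$.

Put $k'=k+Dm\le(D+1)m$. By (5), $\alpha(H)=k'$ in the first case, and $\alpha(H)\le k'(1-\beta/(D+1))$ in the second. Since $D=O(\log h)$, the ratio between the two cases is at least $2^{c_0/\log h}$ for a constant $c_0>0$.

Apply Proposition 11 to obtain $n=h^t$ unit segments in time $n^{O(1)}$. The clique numbers in the two cases differ by a factor of at least
$$2^{c_0t/\log h}=n^{c_0/\log^2h}. \tag{6}$$
Any approximation algorithm with a smaller ratio decides whether $\psi$ is satisfiable.

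(a) Take $t=\lceil(\log h)^{3/\varepsilon}\rceil$. Then $n$ is quasi-polynomial in the size of $\psi$, and $\log^2h\le(\log n)^{2\varepsilon/3}$. So (6) exceeds $2^{(\log n)^{1-\varepsilon}}$ for large instances. The assumed algorithm would solve 3-SAT in quasi-polynomial time.

(b) Let $\psi$ have $N$ variables and no repeated clauses. Then $h\le N^C$ for a constant $C$ and large $N$. Put $\xi=1/(2AC)$ and $t=\lceil h^\xi\rceil$. Then $\log n=O(N^{1/(2A)}\log N)$, so $2^{O(\log^An)}=2^{o(N)}$. Also $\log\log n\ge\xi\log h$, so (6) is at least $n^{c_0\xi^2/(\log\log n)^2}$. With $c=c_0\xi^2/2$, an algorithm as in the statement would contradict ETH. ∎

## 5. Logarithmic length is necessary

A matching on a linearly ordered set is *noncrossing* if it has no two edges $st$ and $s't'$ with $s\prec s'\prec t\prec t'$.

**Lemma 12.** Let $X$ have maximum degree at most $3$, and suppose that its complement is a segment graph. Then $V(X)$ can be ordered so that $E(X)$ is a union of $65$ noncrossing matchings.

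*Proof.* Rotate a representation so that no segment is vertical. Order the segments by slope, breaking ties arbitrarily. Let $f_s$ be the line of $s$, and let $p_s$ be the abscissa of its right endpoint. If $u\prec v$ intersect, then
$$f_v(x)\ge f_u(x)\qquad\text{for all }x\ge\min(p_u,p_v). \tag{7}$$

For each edge of $X$, at most $12$ other edges share a vertex with it or are joined to it by an edge. So greedy colouring partitions $E(X)$ into $13$ induced matchings. Fix one of them. Segments belonging to different edges of this matching intersect. We split it into five noncrossing matchings.

The first consists of the edges whose two segments have equal slope. There is at most one such edge for each slope. Indeed, two such edges $st$ and $s't'$ would give four collinear segments. Both $s'$ and $t'$ would cover the gap between $s$ and $t$, although they are disjoint. So this first matching is noncrossing.

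For each remaining edge, the two lines cross at a point outside at least one of the two segments. Choose such a segment. Classify the edge by whether this segment has the smaller or the larger slope, and by whether the point lies to its left or its right. Reflections in the coordinate axes reverse the order and permute these four classes transitively. So it suffices to treat the class of edges $st$ with $s\prec t$ and the crossing to the right of $s$. These edges satisfy $f_t(p_s)<f_s(p_s)$.

Suppose that $st$ and $s't'$ belong to this class and $s\prec s'\prec t\prec t'$.

- If $p_s\ge p_{s'}$, then (7) gives $f_t(p_s)\ge f_{s'}(p_s)\ge f_s(p_s)$, a contradiction.
- If $p_s<p_{s'}$, then (7) gives $f_{t'}(p_s)\ge f_s(p_s)>f_t(p_s)$. The slope of $t'$ is at least that of $t$. Using (7) again, $f_{t'}(p_{s'})>f_t(p_{s'})\ge f_{s'}(p_{s'})$, a contradiction. ∎

**Proof of Theorem 1(b).** A noncrossing matching is determined by marking each vertex as a left end, a right end, or unused. By Lemma 12, there are therefore at most $n3^{65n}$ isomorphism classes of graphs with at most $n$ vertices and maximum degree at most $3$ whose complements are segment graphs.

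For large even $N$, the number of labelled cubic graphs on $N$ vertices is at least $N^{3N/2}2^{-O(N)}$ [Bol]. So there are at least $N^{N/2}2^{-O(N)}$ isomorphism classes. A cubic graph is recovered from any of its subdivisions by suppressing the vertices of degree two. If every such graph has a suitable subdivision with at most $n$ vertices, then $n3^{65n}\ge N^{N/2}2^{-O(N)}$. Hence $n=\Omega(N\log N)$. ∎

## 6. The approximation algorithm

Let $S$ be a family of segments, and write $\ell(s)$ for the line containing $s$. Let $R$ be a nonempty set of pairwise nonparallel lines.

The directions of the lines in $R$ cut the circle of unoriented directions into $|R|$ open arcs. Each arc $j$ determines two opposite unbounded open cells of the arrangement of $R$, which contain the two ends of every line with direction in $j$. Let $U_j$ be the union of these two cells. Different arcs give different cells.

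A segment $s$ has *type $j$* if its direction lies in $j$ and it meets every line of $R$. In that case $\ell(s)\setminus s\subseteq U_j$. For a set $J$ of arcs and $j\in J$, define
$$S_j(R,J)=\{s\in S:\ s\text{ has type }j,\text{ and }\ell(s)\cap U_i=\emptyset\text{ for all }i\in J\setminus\{j\}\}.$$

**Lemma 13.** If $i,j\in J$ are distinct, every $s\in S_i(R,J)$ meets every $s'\in S_j(R,J)$.

*Proof.* The two lines have different directions, so they cross. The crossing lies on $\ell(s)$, hence outside $U_j$, hence on $s'$. By symmetry it also lies on $s$. ∎

Let $S^*(R)$ consist of the segments of $S$ that lie on a line of $R$ and meet all lines of $R$. If $|R|\ge2$, they form a clique, since any two contain a common vertex of the arrangement. If $|R|=1$, they form an interval graph. In both cases, a maximum clique of $S^*(R)$ can be found in polynomial time.

**Lemma 14.** There is an absolute constant $C\ge4$ with the following property. Let $Q\subseteq S$ be a clique of size $k\ge1$, and let $r\ge64$. Then there is a nonempty set $R$ of at most $r$ pairwise nonparallel lines of segments of $Q$ such that one of the following holds.

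(i) $|Q\cap S^*(R)|\ge k/C$.

(ii) For some set $J$ of arcs, $\sum_{j\in J}|Q\cap S_j(R,J)|\ge k/C$, and each summand is at most $8k/r$.

*Proof.* Draw $s_0,s_1,\dots,s_{r+1}$ independently and uniformly from $Q$. Put $R=\{\ell(s_1),\dots,\ell(s_r)\}$. Since $Q$ is a clique, distinct lines of $R$ are nonparallel, and each member of $Q$ either lies in $S^*(R)$ or has a type. For $s\in Q$, let $Y(s)$ be the number of arcs $j$ for which $\ell(s)$ meets $U_j$.

*The expectation of $Y(s_0)$ is at most an absolute constant $c_1$.* By the zone theorem [CGL], the cells met by any one line in an arrangement of $p$ lines have $O(p)$ edges in total. Apply this to the three sides of a triangle that encloses all vertices and meets all lines. It follows that the unbounded cells have $O(p)$ edges in total.

Consider the arrangement of $\ell(s_0),\dots,\ell(s_r)$. If $\ell(s_0)\in R$, then $Y(s_0)=0$. Otherwise, each unbounded cell of $R$ met by $\ell(s_0)$ is split in two, and at least one part is unbounded. So $Y(s_0)$ is at most the number of edges on $\ell(s_0)$ that bound an unbounded cell. Now let each of $s_0,\dots,s_r$ in turn play the role of $s_0$. The nonzero values come from distinct lines, so the $r+1$ values sum to $O(r)$. By symmetry, they all have the same expectation. This proves the claim, and Markov's inequality gives $\Pr[Y(s_0)>4c_1]\le1/4$.

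Call an arc *heavy* if more than $8k/r$ members of $Q$ have that type, and *light* otherwise.

*The probability that $s_0$ has a heavy type is at most $1/4$.* Order all $r+2$ samples cyclically by direction, breaking ties arbitrarily. If two samples have directions in the same open arc determined by the other $r$, then they are consecutive. At most $r+2$ pairs are consecutive. By symmetry,
$$\frac8r\Pr[s_0\text{ has a heavy type}]\le\Pr[s_0\text{ and }s_{r+1}\text{ have the same type}]\le\frac{r+2}{\binom{r+2}2}=\frac2{r+1},$$
which proves the claim.

Call $s\in Q$ *good* if it has a light type and $Y(s)\le4c_1$. With probability at least $1/2$, the segment $s_0$ is good or lies in $S^*(R)$. Fix $R$ so that at least $k/2$ members of $Q$ are good or lie in $S^*(R)$. If at least $k/4$ lie in $S^*(R)$, then (i) holds.

Otherwise at least $k/4$ are good. Put each light arc into $J$ independently with probability $1/2$. A good segment $s$ of type $j$ satisfies $j\in J$ and $s\in S_j(R,J)$ with probability at least $2^{-4c_1}$. So some $J$ satisfies (ii), with $C=2^{4c_1+2}$. ∎

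**Proof of Theorem 4.** Define a recursive procedure $\mathcal A(S,d)$. If $d=0$ or $S$ is empty, it returns the empty set. Otherwise it tries every nonempty set $R$ of at most $r$ pairwise nonparallel lines of segments of $S$, and every set $J$ of arcs. It returns the largest of the following candidates:

- a maximum clique of $S^*(R)$;
- the union $\bigcup_{j\in J}\mathcal A(S_j(R,J),d-1)$.

By Lemma 13 and induction, the output is a clique.

We claim that $|\mathcal A(S,d)|\ge|Q|/C^d$ for every clique $Q\subseteq S$ with $|Q|<(r/8)^d$. This is trivial if $Q$ is empty, which covers $d=0$. Otherwise apply Lemma 14. In case (i), the first candidate suffices. In case (ii), each $Q\cap S_j(R,J)$ has fewer than $(r/8)^{d-1}$ elements. The sets $S_j(R,J)$ are disjoint, so by induction the second candidate has at least $|Q|/C^d$ elements.

Take $d=\lfloor\log n/\log(r/8)\rfloor+1=O(\log n/\log r)$. Then $(r/8)^d>n$, so the approximation ratio is at most $C^d=n^{O(1/\log r)}$. Each call does $n^{O(r)}$ work and makes $n^{O(r)}$ recursive calls. The total time is therefore $n^{O(rd)}$. Choosing $r=\max\{64,\lceil\log n\rceil\}$ gives the last assertion of the theorem. ∎

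## 7. What remains open

We do not know whether the logarithm in Theorem 2 can be removed. By Theorem 1(b), this cannot be done by shortening the subdivisions of all cubic graphs. Theorem 3 uses assumptions stronger than $\mathrm P\ne\mathrm{NP}$, and we do not prove that constant-factor approximation is NP-hard. We also do not settle whether the problem is fixed-parameter tractable in the clique size.
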